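# Short proofs of the Cébron–Weber theorems on spatial partition quantum groups, with a correction to the amalgamated product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cébron and Weber proved that stacking two categories of partitions corresponds to taking the glued tensor product of their quantum groups. Their proof computes dimensions of intertwiner spaces from the Haar state. We prove the theorem by substituting the identity matrix for each factor in turn. We also give short proofs of the amalgamated version and of their other three main theorems. The amalgamated product can be formed in two orders, which the original proof identifies. We show that they differ, and we determine the category for each.

## 1. Previous results and what is new

Cébron and Weber [CW] extended the easy quantum groups of Banica and Speicher [BS] to partitions with several levels. Their principal result is the product theorem, Theorem 1 of [CW]. Their list of main results contains three more theorems. We prove all four, under the same numbers and in the more general forms given in the body of [CW]. All numbering and statements from [CW] refer to the arXiv version of September 2016.

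Faroß [F1, F2] later identified the quantum groups of all spatial pair partitions and studied projective versions. For the four theorems themselves, the simplest proofs I know of are those in [CW]. The table compares them with ours.

| Result | Proof in [CW] | Proof here |
|---|---|---|
| 1. Products (Theorems 4.4, 4.8) | One inclusion, then a dimension count using characters, the Haar state and Wang's formula [Wa] for the Haar state of a product | Substitute $v=1$, then $u=1$ |
| 2. Maximal category (Theorem 5.3) | Two levels, via generators and relations or via the known intertwiners of the symmetric group; the general case by adaptation and Theorem 1 | The classical orbit argument, in all cases at once |
| 3. Generators (Theorem 2.16, Corollary 2.17, Theorem 2.18) | Build each level from the one-level theorem, then connect the levels by auxiliary diagrams; written out for two levels | Start from singletons and merge blocks, on any number of levels; sort pairings into a normal form |
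| 4. Distinct categories (Theorem 5.8) | Five auxiliary categories, with the closure of four left to the reader | The same outline, with the two non-obvious auxiliary categories replaced by two diagonal sign matrices |

The main simplifications are in Theorems 1(a) and 3. The new proof of Theorem 3 also shows that two of the five listed generators for pair partitions are redundant. The deduction of Theorem 1(b) uses the same idea as [CW]. The orbit argument for Theorem 2 is classical, see Jones [J].

**A correction.** Theorem 1(b) concerns a product amalgamated over a partition $p$. One can form it in two ways.

- **Inner:** pass to the algebra generated by the products $u_{ij}v_{kl}$, then impose the relations of $p$.
- **Outer:** impose the relations in $C(G_1)\otimes_{\max}C(G_2)$, then pass to the algebra generated by these products.

Definition 4.6 of [CW] is worded as the outer construction. The proof of Theorem 4.8 there begins by identifying it with the inner one, and then works with the inner one. We prove Theorem 1(b) for the inner construction. For the outer construction the statement is false, already for $G_1=G_2=O_2^+$. Section 7 gives the counterexample and the correct category for every $p$. To my knowledge these two results are new.

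## 2. Conventions

**Partitions.** An element of $P^{(m)}(k,l)$ is a set partition of the points of $k$ upper and $l$ lower columns, where each column has one point on each level $1,\dots,m$. We write $P_2^{(m)}$ for the partitions whose blocks all have size two. There are three operations:

- $p\otimes q$ places $p$ and $q$ side by side;
- $p^*$ exchanges the upper and lower rows;
- $pq$ places $p$ below $q$, joins blocks along the middle row, and erases that row.

For a one-level partition $q$, let $q^{(m)}$ be $q$ repeated on each level. Let $\iota\in P^{(m)}(1,1)$ be the repeated vertical string, and let $\sqcap\in P^{(m)}(0,2)$ be the repeated pair. A *category* is a set of partitions that contains $\iota$ and $\sqcap$ and is closed under the three operations. Angle brackets denote the generated category.

The mutually inverse formulas
$$p'=(\iota\otimes p)(\sqcap\otimes\iota^{\otimes(k-1)}),\qquad p=(\sqcap^*\otimes\iota^{\otimes l})(\iota\otimes p')$$
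move the leftmost column between the two rows. Hence **an inclusion of categories can be checked on partitions with no upper points.** We call these *one-row* partitions.

**Linear maps.** Fix $V=\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_m}$, and call $n_y$ the dimension of level $y$. A partition is *admissible* if each block lies on levels of equal dimension. Whenever $V$ is fixed, we consider only admissible partitions.

A *labelling* gives each point on level $y$ a label in $\{1,\dots,n_y\}$. Labellings index the matrix entries of maps $V^{\otimes k}\to V^{\otimes l}$. The map $S_p$ has entry $1$ at the labellings that are constant on each block of $p$, and entry $0$ elsewhere. Directly from this definition,
$$S_{p\otimes q}=S_p\otimes S_q,\qquad S_{p^*}=S_p^*,\qquad S_pS_q=c\,S_{pq},\tag{1}$$
where $c\ge1$ counts the ways to label the blocks contained in the erased row.

**Intertwiners.** A square matrix $x$ over a unital $*$-algebra is *orthogonal* if its entries are self-adjoint and $xx^t=x^tx=1$. Let $x$ be such a matrix, indexed by the standard basis of $V$. The unitary matrix $x^{\otimes k}$ has entries $x_{i_1j_1}\cdots x_{i_kj_k}$. Put
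$$\operatorname{Hom}_x(k,l)=\{T:V^{\otimes k}\to V^{\otimes l}\mid Tx^{\otimes k}=x^{\otimes l}T\}.$$
These spaces contain $S_\iota$ and $S_\sqcap$. They are closed under composition and tensor product and, by unitarity, under adjoints. So (1) shows that
$$K(x):=\{p\mid S_p\in\operatorname{Hom}_x\}\quad\text{is a category.}\tag{2}$$

**Quantum groups.** Let $(G,u)$ be a compact matrix quantum group with $u$ orthogonal. Write $\mathcal O(G)$ for the $*$-algebra generated by the entries of $u$, and $C(G)$ for its enveloping C\*-algebra. The substitution $u_{ij}\mapsto\delta_{ij}$ defines a homomorphism $\mathcal O(G)\to\mathbb C$, the counit.

As in [CW], a category $\mathcal C$ *corresponds to* $G$ if
$$\operatorname{Hom}_u(k,l)=\operatorname{span}\{S_p\mid p\in\mathcal C(k,l)\}\quad\text{for all }k,l.$$
We quote the theorem on which this definition rests.

> **Tannaka–Krein duality** ([Wo]; see [M] for this form). Let $\mathcal T(k,l)$ be linear spaces of maps $V^{\otimes k}\to V^{\otimes l}$ that contain $S_\iota,S_\sqcap$ and are closed under composition, tensor product and adjoint. There is an orthogonal compact matrix quantum group $(G,u)$ with $\operatorname{Hom}_u=\mathcal T$. For any such $G$, the algebra $\mathcal O(G)$ is the universal unital $*$-algebra generated by the entries of an orthogonal matrix $x$ subject to $\mathcal T\subseteq\operatorname{Hom}_x$.

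By (1), every category $\mathcal C$ therefore corresponds to a quantum group $G_{\mathcal C}$, with presentation
$$\mathcal O(G_{\mathcal C})=\big\langle\, x\text{ orthogonal}\ \big|\ \mathcal C\subseteq K(x)\,\big\rangle.\tag{3}$$
The counit is visible in (3), since the identity matrix satisfies all the relations.

## 3. The product theorem

Let $\mathcal C_1\subseteq P^{(m_1)}$ and $\mathcal C_2\subseteq P^{(m_2)}$ correspond to $(G_1,u)$ and $(G_2,v)$, acting on $V_1$ and $V_2$.

For $p_i\in\mathcal C_i(k,l)$, let $p_1\times p_2$ have $p_1$ on the first $m_1$ levels and $p_2$ on the last $m_2$. These partitions form a category $\mathcal C_1\times\mathcal C_2$, because the operations act on the two groups of levels separately.

In $\mathcal A=\mathcal O(G_1)\otimes\mathcal O(G_2)$, the entries of $u$ commute with those of $v$. The *glued tensor product* $G_1\tilde\times G_2$ of [TW] has fundamental matrix
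$$w=u\otimes v=(u_{ij}v_{kl}).$$
Its algebra is the subalgebra $\mathcal B\subseteq\mathcal A$ generated by the entries of $w$.

For $p\in P^{(m_1+m_2)}(k,l)$, let $R(p)\subseteq\mathcal B$ be the set of entries of $S_pw^{\otimes k}-w^{\otimes l}S_p$. The inner *amalgamated product* $G_1\tilde\times_pG_2$ is given by the quotient of $\mathcal B$ by the $*$-ideal generated by $R(p)$.

**Theorem 1.**

(a) *The category $\mathcal C_1\times\mathcal C_2$ corresponds to $G_1\tilde\times G_2$.*

(b) *The category $\langle\mathcal C_1\times\mathcal C_2,p\rangle$ corresponds to $G_1\tilde\times_pG_2$. The same holds with any set of partitions in place of $p$.*

*Proof.* (a) Fix $k,l$. Let $L_i$ be the space of all linear maps $V_i^{\otimes k}\to V_i^{\otimes l}$, and put $H_1=\operatorname{Hom}_u(k,l)$ and $H_2=\operatorname{Hom}_v(k,l)$. After regrouping tensor factors, $\operatorname{Hom}_w(k,l)$ consists of the $T\in L_1\otimes L_2$ with
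$$T\,(u^{\otimes k}\otimes v^{\otimes k})=(u^{\otimes l}\otimes v^{\otimes l})\,T.\tag{4}$$
Every $T\in H_1\otimes H_2$ satisfies (4).

Conversely, let $T$ satisfy (4), and write $T=\sum_\alpha T_\alpha\otimes E_\alpha$ with $(E_\alpha)$ a basis of $L_2$. Substituting $v=1$ in (4) gives
$$\sum_\alpha\big(T_\alpha u^{\otimes k}-u^{\otimes l}T_\alpha\big)\otimes E_\alpha=0.$$
So each $T_\alpha$ lies in $H_1$, that is, $T\in H_1\otimes L_2$. Substituting $u=1$ instead gives $T\in L_1\otimes H_2$. Hence
$$\operatorname{Hom}_w(k,l)=(H_1\otimes L_2)\cap(L_1\otimes H_2)=H_1\otimes H_2.$$
This space is spanned by the maps $S_{p_1}\otimes S_{p_2}=S_{p_1\times p_2}$ with $p_i\in\mathcal C_i(k,l)$.

(b) By (a), $\mathcal B$ has the presentation (3) for $\mathcal C_1\times\mathcal C_2$. Passing to the quotient adds the relation $p\in K(x)$. By (2), the result is the presentation (3) for $\langle\mathcal C_1\times\mathcal C_2,p\rangle$. The same argument applies to any set of partitions. ∎

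The proof of (b) also shows that the quotient is a quantum group, so its comultiplication needs no separate verification. Section 7.1 checks that nothing changes if one uses C\*-algebras and closed ideals.

The idea in (a) is the familiar one for groups: a tensor is invariant under $G_1\times G_2$ exactly when it is invariant under $G_1\times1$ and $1\times G_2$. Compare Gromada's description of glued products with duals of cyclic groups by topological generation [G, Theorem A].

## 4. The maximal category

Let $\Gamma=\prod_d\mathfrak S_d$ be the product of symmetric groups over the distinct values $d$ among $n_1,\dots,n_m$. It acts faithfully on $V$, with $\mathfrak S_d$ permuting the basis vectors simultaneously on all levels of dimension $d$. This is the glued product of symmetric groups in [CW, Theorem 5.3]. Indeed, for permutation matrices $u_{ij}=\sum_lu_{ij}v_{1l}$, and likewise for $v$, so gluing gives the whole direct product.

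**Theorem 2.** *The category of all admissible partitions corresponds to $\Gamma$, and $\Gamma\subseteq G_{\mathcal C}$ for every category $\mathcal C$. In particular, if all $n_y=n$, then $P^{(m)}$ corresponds to $\mathfrak S_n\subseteq O_{n^m}^+$. For $n,m\ge2$ this quantum group does not contain $\mathfrak S_{n^m}$.*

*Proof.* A matrix intertwines $\Gamma$ exactly when its entries are constant on the $\Gamma$-orbits of labellings. Define the *kernel* of a labelling to be the admissible partition that groups points of equal dimension and equal label. Two labellings lie in the same orbit exactly when they have the same kernel. So the intertwiners are spanned by the matrices $M_q$, where $M_q$ is the indicator of the labellings with kernel $q$.

Now $S_p=\sum_qM_q$, summed over the admissible $q$ equal to or coarser than $p$. This system is unitriangular, so the $S_p$ and the $M_q$ have the same span.

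The matrices of $\Gamma$ thus satisfy the relations (3) for every $\mathcal C$, which gives $\Gamma\subseteq G_{\mathcal C}$. The last assertion follows by comparing orders. ∎

## 5. Generators

Let $\pi$ be a partition of the set of levels. Let $P^{(m)}_\pi$ be the category of partitions in which each block meets only levels from one block of $\pi$. We use the following partitions. Levels that are not mentioned carry vertical strings.

- $\uparrow\,\in P^{(m)}(0,1)$ is a column of singletons.
- $X_y\in P^{(m)}(2,2)$ is the crossing on level $y$.
- $F_y\in P^{(m)}(2,2)$ has its four points on level $y$ in one block.
- $F_{yz}\in P^{(m)}(1,1)$ has its four points on levels $y$ and $z$ in one block.
- $b\in P^{(2)}(0,1)$ is the pair joining the two levels.

**Theorem 3.**

(a) *$P^{(m)}_\pi$ is generated by $\uparrow$, all $X_y$, all $F_y$, and the $F_{yz}$ with $y<z$ in the same block of $\pi$.*

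(b) *$P^{(2)}=\langle\uparrow,X_1,X_2,F_1,F_2,b\rangle$.*

(c) *$P_2^{(2)}=\langle X_1,X_2,b\rangle$.*

The list for (c) in [CW] contains two further pair partitions, so (c) implies the statement there.

*Proof.* In each case the generators belong to the stated category, so it suffices to construct its one-row partitions. We act on a one-row partition by placing a generator below it, padded with copies of $\iota$. In this way $X_y$ exchanges two neighbouring points on level $y$. So in all three cases we may permute each level independently.

(a) The action of $F_y$ merges the blocks of two neighbouring points on level $y$. The action of $F_{yz}$ merges the blocks of the points on levels $y$ and $z$ of one column. Neither changes anything else. By permuting, merging and permuting back, we can merge the blocks of any two points whose levels lie in one block of $\pi$. Every element of $P^{(m)}_\pi(0,k)$ arises from $\uparrow^{\otimes k}$ by such merges.

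(b) As in (a), we can merge the blocks of two points on the same level. For two points on different levels, append $b$ as a new column. Merge each of the two points with the new point on its level, then erase the new column using $b^*$. So all merges are again available.

(c) Suppose that a pairing on $k$ columns has $r$ pairs joining the two levels. Permute each level so that these pairs occupy the first $r$ columns, one pair per column. On each level the remaining $k-r$ points are paired among themselves, and we permute them so that partners are adjacent. The result is
$$b^{\otimes r}\otimes\sqcap^{\otimes(k-r)/2}.$$
This lies in $\langle X_1,X_2,b\rangle$, and undoing the permutations recovers the given pairing. ∎

## 6. Nineteen distinct categories

On one level, let $\chi$ be the crossing and let $\eta$ be the permutation diagram that reverses three strings. We use the fact from [BS] that
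$$NC_2=\langle\emptyset\rangle,\qquad P_2^*=\langle\eta\rangle,\qquad P_2=\langle\chi\rangle$$
are three distinct categories. Here $NC_2$ consists of the noncrossing pairings and $P_2$ of all pairings.

On two levels we need three more partitions.

- $d=bb^*\in P_2^{(2)}(1,1)$.
- $s\in P_2^{(2)}(1,1)$ joins each upper point to the lower point on the other level.
- $h\in P_2^{(2)}(2,2)$ pairs the two upper points on level 1 and pairs the two lower points on level 2. In each column it joins the upper point on level 2 to the lower point on level 1.

**Theorem 4.** *The following subcategories of $P_2^{(2)}$ are pairwise distinct:*

1. $\langle\emptyset\rangle,\ \langle\eta^{(2)}\rangle,\ \langle\chi^{(2)}\rangle$;
2. $\langle d\rangle,\ \langle s\rangle,\ \langle s,d\rangle,\ \langle b\rangle,\ \langle s,b\rangle$;
3. *the nine categories $\mathcal C_1\times\mathcal C_2$ with $\mathcal C_i\in\{NC_2,P_2^*,P_2\}$;*
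4. $\langle h\rangle,\ P_2^{(2)}$.

*Proof.* Take $V=\mathbb C^2\otimes\mathbb C^2$, with basis $e_{ij}$. Then $S_b$ is the vector $\Omega=e_{11}+e_{22}$, $S_d=\Omega\Omega^*$, and $S_s$ is the flip $e_{ij}\mapsto e_{ji}$. Apply (2) to three diagonal sign matrices.

- The matrix $-1$ gives $b\notin\langle s,d,h\rangle$.
- Negating only $e_{12}$ fixes $\Omega$ and does not commute with the flip. So $s\notin\langle b\rangle$.
- Negating only $e_{11}$ commutes with the flip and does not preserve $\mathbb C\Omega$. So $d\notin\langle s\rangle$.

Since $d\in\langle b\rangle$, the five categories in item 2 therefore meet $\{b,d,s\}$ in
$$\{d\},\quad\{s\},\quad\{d,s\},\quad\{b,d\},\quad\{b,d,s\},$$
respectively. The categories in item 1 are the images of $NC_2,P_2^*,P_2$ under $q\mapsto q^{(2)}$, because this injection respects the operations. They are distinct and do not meet $\{b,d,s\}$. This separates the first eight categories.

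Exchanging the two levels respects the operations and fixes the generators in items 1 and 2. So it fixes every member of those eight categories. Each of the other eleven has a member that is not fixed, namely $h$ or $q\times q'$ with $q\ne q'$ in $NC_2(0,4)$.

Among these eleven, the categories in item 3 are the ones in which no block joins the two levels. Restriction to the levels recovers $\mathcal C_1$ and $\mathcal C_2$. Finally, $b\in P_2^{(2)}\setminus\langle h\rangle$. ∎

## 7. C\*-norms and the order of amalgamation

This section treats two points that the proof of [CW, Theorem 4.8] takes for granted. The first holds and the second fails.

We use the notation of Section 3. Let $A=C(G_1)\otimes_{\max}C(G_2)$, which is the enveloping C\*-algebra of $\mathcal A$. Let $B$ be the closure of $\mathcal B$ in $A$.

Let $\mathcal A_0$ and $\mathcal A_1$ be the spans of the monomials of even and odd length in the entries of $u$ and $v$. We have
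$$u_{ij}u_{kl}=\sum_t(u_{ij}v_{1t})(u_{kl}v_{1t}),$$
and similarly for $v$. Hence $\mathcal A_0=\mathcal B$. There are two cases.

- **Odd case.** Some $\mathcal C_i$ contains a partition with an odd total number of columns, which we may take to be one-row. Its relation, at the labelling with all labels $1$, expresses $1$ as an element of $\mathcal A_1$. Then $\mathcal A_1\subseteq\mathcal A_1\mathcal A_1\subseteq\mathcal A_0$, so $\mathcal B=\mathcal A$.
- **Even case.** Otherwise, (3) shows that $\theta:(u,v)\mapsto(-u,-v)$ defines an automorphism of $\mathcal A$, and hence of $A$. Thus $\mathcal A=\mathcal A_0\oplus\mathcal A_1$.

### 7.1. The norm on the glued product

The next lemma is an elementary instance of induction of representations. See [C] for the general setting of Hopf subalgebras.

**Lemma 5.** *$B$ is the enveloping C\*-algebra of $\mathcal B$.*

*Proof.* Only the even case needs proof. Let $z$ be the first column of $u$, so that $z^*z=1$. For $a_i\in\mathcal A_i$ put
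$$\Phi(a_0+a_1)=\begin{pmatrix}a_0&a_1z^*\\ za_1&za_0z^*\end{pmatrix}.$$
All entries lie in $\mathcal B$, and $z^*z=1$ shows that $\Phi$ is a $*$-homomorphism, not necessarily unital. Let $\sigma$ be a $*$-representation of $\mathcal B$. Applying $\sigma$ to the entries of $\Phi$ gives a $*$-representation of $\mathcal A$, whose upper left corner on $\mathcal B$ is $\sigma$. Hence $\|\sigma(a)\|\le\|a\|_A$ for all $a\in\mathcal B$. ∎

Enveloping C\*-algebras are compatible with imposing relations. So Theorem 1 gives, for every set $Q$ of partitions,
$$B\big/\big(\text{closed ideal generated by the }R(q),\ q\in Q\big)=C\big(G_{\langle\mathcal C_1\times\mathcal C_2,\,Q\rangle}\big).\tag{5}$$

### 7.2. The outer amalgamated product

Let $J$ be the closed ideal of $A$ generated by $R(p)$. The *outer amalgamated product* is given by the image $B/(B\cap J)$ of $B$ in $A/J$.

For $p$ with $k$ upper and $l$ lower columns, define $p^\sharp$ with $k+1$ upper and $l+1$ lower columns as follows. On each of the first $m_1$ levels, add a string from the upper to the lower row at the far **left**. On each of the last $m_2$ levels, add such a string at the far **right**.

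**Theorem 6.** *The outer amalgamated product corresponds to $\langle\mathcal C_1\times\mathcal C_2,\,p,\,p^\sharp\rangle$.*

*Proof.* Regrouping tensor factors gives $w^{\otimes(k+1)}=u\otimes w^{\otimes k}\otimes v$ and $S_{p^\sharp}=1\otimes S_p\otimes1$. Therefore
$$R(p^\sharp)=\{u_{ij}\,r\,v_{i'j'}\mid r\in R(p),\text{ all }i,j,i',j'\}.\tag{6}$$
Let $I$ be the closed ideal of $B$ generated by $R(p)\cup R(p^\sharp)$. By (5), it suffices to show that $I=B\cap J$. Equation (6) gives $I\subseteq B\cap J$. In the odd case $B=A$, and equality follows.

In the even case, the continuous map $E=(\mathrm{id}+\theta)/2$ fixes $B$, so $B\cap J\subseteq E(J)$. The ideal $J$ is the closed span of the elements $ara'$, where $r\in R(p)$ and $a,a'$ are monomials. If $a$ and $a'$ have different parities, then $E(ara')=0$. Otherwise $E(ara')=ara'$. This element lies in $I$ if both are even. If both are odd, then
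$$ara'=\sum_{j,t}(au_{1j})\,(u_{1j}\,r\,v_{1t})\,(v_{1t}a')\in I$$
by (6). Thus $E(J)\subseteq I$. ∎

The inner and outer products therefore agree exactly when $S_{p^\sharp}$ is already an intertwiner of the inner one. This holds in the odd case. By (6), it also holds whenever one of the algebras $C(G_i)$ is commutative. It fails in general, as the example considered in [CW, Example 4.9(b)] shows.

**Proposition 7.** *Let $n\ge2$ and $G_1=G_2=O_n^+$, and let $p=s$ be the exchange of levels. The algebra of the outer amalgamated product is commutative, while the algebra of the quantum group of $\langle NC_2\times NC_2,s\rangle$ is not. So this category does not correspond to the outer product.*

*Proof.* Write $\alpha,\beta,\gamma$ for double indices. The relations $R(s)$ say that $u_\alpha v_\beta=u_\beta v_\alpha$. In $A/J$ we get
$$u_\alpha u_\beta v_\gamma=u_\alpha u_\gamma v_\beta=u_\alpha v_\beta u_\gamma=u_\beta v_\alpha u_\gamma=u_\beta u_\gamma v_\alpha=u_\beta u_\alpha v_\gamma.$$
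Multiply by $v_\gamma$ and sum over $\gamma=(1,t)$, $1\le t\le n$. This gives $u_\alpha u_\beta=u_\beta u_\alpha$. By symmetry the entries of $v$ commute too, so $A/J$ is commutative.

For the second claim we use the $2\times2$ matrices familiar from half-liberation [BD]. The self-adjoint involutions
$$\rho_t=\begin{pmatrix}0&e^{\mathrm it}\\e^{-\mathrm it}&0\end{pmatrix}\qquad\text{satisfy}\qquad\rho_t\rho_{t'}=\operatorname{diag}\big(e^{\mathrm i(t-t')},e^{-\mathrm i(t-t')}\big).$$
Let $x$ be the diagonal $n^2\times n^2$ matrix over $M_2(\mathbb C)$ whose diagonal entry at $(a,c)$ is $\rho_{a+c}$. It is orthogonal and commutes with the flip, so $s\in K(x)$.

Let $q\in NC_2\times NC_2$ be one-row, and let $(a_1,c_1),\dots,(a_{2r},c_{2r})$ be a labelling that is constant on its blocks. Each pair of a noncrossing pairing joins an odd position to an even one. Hence $\sum_j(-1)^j(a_j+c_j)=0$, and so
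$$\rho_{a_1+c_1}\cdots\rho_{a_{2r}+c_{2r}}=1.$$
Since $x$ is diagonal, this says that $x^{\otimes2r}S_q=S_q$.

It follows from (2) that $\langle NC_2\times NC_2,s\rangle\subseteq K(x)$. By (3), $x$ defines a representation of the algebra of the corresponding quantum group. Its image contains $\rho_2$ and $\rho_3$, which do not commute. ∎
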